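# Short proofs of the classification of polynomial $U_q(\mathfrak{gl}_{m|n})$-modules and of the Mullineux rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Lin and Zhou classified the simple polynomial modules of the hyperalgebra of quantum $\mathfrak{gl}_{m|n}$ at a root of unity, and used this hyperalgebra to prove the Mullineux rule for Hecke algebras. We give short proofs of both theorems. The classification follows from one defining relation and a counting argument, without root vectors or PBW bases. The Mullineux rule is proved inside the Hecke algebra, without supergroups, branching rules or crystals.

## 1. Introduction

Let $\Bbbk$ be a field and $t\in\Bbbk^\times$. Put $(k)_t=1+t+\dots+t^{k-1}$. Let $l\ge2$ be the least positive integer with $(l)_t=0$, or $l=\infty$ if there is none. For $k\in\mathbb Z$, put $\chi(k)=0$ if $l\mid k$ and $\chi(k)=1$ otherwise. Here $\infty\mid k$ means $k=0$.

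For a partition $\lambda$, padded with zeros, set $j_k=0$ for large $k$ and define recursively
$$\delta_k=\chi(\lambda_k+j_k),\qquad j_{k-1}=j_k+\delta_k. \tag{1}$$
Put $j(\lambda)=j_0$ and $J\lambda=(\lambda_1-\delta_1,\lambda_2-\delta_2,\dots)$. If $\lambda_k=\lambda_{k+1}$ and $\delta_{k+1}=0$, then $\delta_k=0$. Hence $J\lambda$ is a partition, of size $|\lambda|-j(\lambda)$. Writing $\bar\lambda=(\lambda_2,\lambda_3,\dots)$, we have $j_1=j(\bar\lambda)$ and $J\lambda=(\lambda_1-\delta_1,J\bar\lambda)$.

For the first theorem let $t=q^2$. Let $U=U(m|n)$ be Lusztig's divided-power form of quantum $\mathfrak{gl}_{m|n}$, specialised at $q\in\Bbbk^\times$. Let $V$ be its natural module and $L(\lambda)$ the simple module of highest weight $\lambda$. A finite-dimensional weight module is *polynomial* if its weights lie in $\mathbb N^{m+n}$.

**Theorem A** ([DLZ, Theorems 6.4 and 7.1]). *Let $m,n\ge1$. Let $\mu,\nu$ be partitions with at most $m$ and $n$ parts respectively, and let $r=|\mu|+|\nu|$. The following are equivalent:*

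1. *$L(\mu|\nu)$ is a composition factor of $V^{\otimes r}$;*
2. *$L(\mu|\nu)$ is polynomial;*
3. *$j(\nu)\le\mu_m$.*

*These modules are all the simple polynomial modules of degree $r$, and all the simple modules of the $q$-Schur superalgebra $S(m|n,r)$.*

For the second theorem let $H_r$ be the Hecke algebra of $\mathfrak S_r$, with $(T_i-t)(T_i+1)=0$. Let $\sharp$ be its involution $T_i\mapsto t-1-T_i$. The simple modules $D_\lambda$ are indexed by the *$l$-restricted* partitions of $r$, those with $\lambda_k-\lambda_{k+1}<l$ for all $k$. Let $\mathtt M$ be Mullineux's map, recalled in §3.4.

**Theorem B** ([Br], [DLZ, Theorem 9.5]). *For every $l$-restricted $\lambda$,*
$$D_\lambda^\sharp\cong D_{\mathtt M(\lambda)}\qquad\text{and}\qquad \mathtt M(\lambda)=\big(j(\lambda),\,j(J\lambda),\,j(J^2\lambda),\dots\big).$$

### Earlier proofs

For $q=1$, Donkin [Do] classified the simple polynomial modules when $m,n\ge r$. Brundan and Kujawa [BK] deduced the general case using Serganova's algorithm, which they derive from highest weight theory for all Borel subgroups of $GL(m|n)$. Du, Gu and Wang [DGW] treated $q$-Schur superalgebras with $m+n\ge r$ by means of defect groups. Theorem A is due to Du, Lin and Zhou. Their proof uses PBW bases, commutation formulas for quantum root vectors and, for the last assertion, a presentation of $S(m|n,r)$.

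For $t=1$, Mullineux's conjecture [Mu] was proved by Ford and Kleshchev [FK] from Kleshchev's branching rules [Kl]. The combinatorial part was reproved in [BO], [X2] and [Ja]. Brundan [Br] extended the result to Hecke algebras. The formula for $\mathtt M$ in Theorem B is Xu's [X1]. The most direct earlier proof I know is that of [BK], which avoids branching rules by using $GL(n|n)$, Schur–Weyl duality and Xu's formula. The proof in [DLZ] is its quantum version.

### What is new

The contribution is the two proofs.

* For Theorem A we never compute a highest weight for a second Borel subalgebra. We only show that certain weights *occur*, which takes one defining relation. This gives necessity, and a count turns necessity into sufficiency. Donkin's theorem and the presentation of $S(m|n,r)$ are not used.
* For Theorem B we apply to a simple module the largest symmetriser, or antisymmetriser, that does not kill it. Two short computations show that these operations preserve simplicity and commute. Their composite turns out to be Mullineux's rim removal. The only representation-theoretic input is the textbook labelling of the $D_\lambda$, and Xu's formula is proved along the way.

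The hypotheses $\operatorname{char}\Bbbk\ne2$ and $q^2\ne1$ of [DLZ] are not needed.

Several ingredients have antecedents. The sweep in §2.2 is one row of Serganova's algorithm. Its link with $j$ and $J$, and the idea of truncating from large rank, come from [BK]. Lemma 3 is a small part of Lusztig's quantum Frobenius. Lemma 4 is a Hecke algebra counterpart of Smith's theorem [Sm], and the operations in it resemble highest Bernstein–Zelevinsky derivatives. Identity (7) is a $q$-analogue of the Koszul homotopy. Lemma 7 is a form of known combinatorics ([X1], [BOX], [BK, §6]). All of these are proved below.

## 2. Proof of Theorem A

### 2.1. Standard facts

Modules are weight supermodules of type 1, and simple modules are taken up to parity change. The algebra $U$ is generated by its Cartan part and the divided powers $E_i^{(s)},F_i^{(s)}$, where $1\le i<m+n$ and $s\ge1$. These shift weights by $\pm s\alpha_i$, where $\alpha_i=\epsilon_i-\epsilon_{i+1}$. Write $\gamma\le\lambda$ if $\lambda-\gamma\in\sum\mathbb N\alpha_i$. The quantum integer $[k]$ vanishes exactly when $l\mid k$.

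Call a nonzero weight vector *highest* if all $E_i^{(s)}$ kill it, and *lowest* if all $F_i^{(s)}$ kill it. We use the following basic facts. See [Zh] and [EK] for the definitions, and [Lu] for quantum $\mathfrak{sl}_2$.

**(U1) Relations.** We have $[s]E_i^{(s)}=E_iE_i^{(s-1)}=E_i^{(s-1)}E_i$, and likewise for $F_i$. On vectors of weight $\gamma$,
$$E_mF_m+F_mE_m=[\gamma_m+\gamma_{m+1}],\qquad E_iF_i-F_iE_i=[\gamma_i-\gamma_{i+1}]\quad(i\ne m).$$

**(U2) Triangular decomposition.** A finite-dimensional simple module has a highest and a lowest weight. Either one determines it, and all its weights lie between the two. Its lowest vector is unique up to a scalar and generates it under the $E_i^{(s)}$. A finite-dimensional module with a highest (lowest) vector of weight $\gamma$ has a composition factor of highest (lowest) weight $\gamma$.

**(U3) Symmetry.** The set of weights of a finite-dimensional module is stable under $\mathfrak S_m\times\mathfrak S_n$. This is quantum $\mathfrak{sl}_2$ theory for each $i\ne m$.

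**(U4) Tensor products.** The module $V$ has a basis $v_1,\dots,v_{m+n}$ of weights $\epsilon_1,\dots,\epsilon_{m+n}$, with $E_iv_{i+1}=v_i$ and $F_iv_i=v_{i+1}$. The coproduct is
$$\Delta E_i=E_i\otimes K_i^{-1}K_{i+1}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_iK_{i+1}^{-1}\otimes F_i.$$
Here $K_i$ acts in weight $\gamma$ by $q^{\gamma_i}$ if $i\le m$, and by $q^{-\gamma_i}$ otherwise. A tensor product of highest (lowest) vectors is highest (lowest).

The implication $1\Rightarrow2$ of Theorem A is clear.

### 2.2. Necessity

The *sweep* of $(a|\nu_1,\dots,\nu_n)$ is $(a_n|\nu_1^*,\dots,\nu_n^*)$, where $a_0=a$ and
$$a_k=a_{k-1}-\chi(a_{k-1}+\nu_k),\qquad \nu_k^*=\nu_k+\chi(a_{k-1}+\nu_k).$$

**Lemma 1.** *Let $\nu$ be a partition with at most $n$ parts.*

*(a) In the sweep of $(a|\nu)$, we have $a_n\ge0$ if and only if $a\ge j(\nu)$.*

*(b) The sweep of $(j(\nu)|J\nu)$ is $(0|\nu)$.*

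*Proof.* Let $j_k$ be the numbers (1) for $\nu$, so that $j_n=0$.

(a) It suffices to show that $a_k\ge j_k$ is equivalent to $a_{k-1}\ge j_{k-1}$. If $a_{k-1}>j_k$, both hold. If $a_{k-1}<j_k$, both fail. If $a_{k-1}=j_k$, both say that $l\mid j_k+\nu_k$.

(b) Since $j_{k-1}+(J\nu)_k=j_k+\nu_k$, step $k$ turns the pair $(j_{k-1},(J\nu)_k)$ into $(j_k,\nu_k)$. ∎

**Lemma 2.** *Suppose $L(\mu|\nu)$ is finite-dimensional, and let $(a_n|\nu^*)$ be the sweep of $(\mu_m|\nu)$. Then $(\mu_1,\dots,\mu_{m-1},a_n|\nu^*)$ is a weight of $L(\mu|\nu)$.*

*Proof.* Suppose inductively that
$$\gamma=(\mu_1,\dots,\mu_{m-1},a_{k-1}\,|\,\nu_1^*,\dots,\nu_{k-1}^*,\nu_k,\dots,\nu_n)$$
is a weight. If $l\mid a_{k-1}+\nu_k$, step $k$ changes nothing. Otherwise we must show that $\gamma-\beta$ is a weight, where $\beta=\epsilon_m-\epsilon_{m+k}$.

At least one of $\gamma\pm\beta$ is a weight. Indeed, by (U3) we may exchange coordinates $m+1$ and $m+k$, and $E_mF_m+F_mE_m$ acts on the resulting weight space by $[a_{k-1}+\nu_k]\ne0$.

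The last $n-k+1$ coordinates of $\gamma+\beta$ have sum $\nu_k+\dots+\nu_n-1$. So $\gamma+\beta\not\le(\mu|\nu)$, and $\gamma+\beta$ is not a weight. ∎

If $L(\mu|\nu)$ is polynomial, Lemma 2 gives $a_n\ge0$, and Lemma 1(a) gives $j(\nu)\le\mu_m$. This proves $2\Rightarrow3$.

### 2.3. Sufficiency when $m>r$

Congruences between weights are taken coordinatewise modulo $l$.

**Lemma 3.** *If the lowest weight of a finite-dimensional simple module $L$ is $\equiv0$, then so are all its weights.*

*Proof.* Suppose not, and let $\gamma$ be minimal among the weights $\not\equiv0$. By (U2), some $E_i^{(s)}L_{\gamma-s\alpha_i}$ is nonzero. Minimality gives $\gamma\equiv s\alpha_i$, so $l\nmid s$. By (U1) there is then $u\in L_{\gamma-\alpha_i}$ with $E_iu\ne0$, and so $\gamma\equiv\alpha_i$.

The vector $E_iu$ is not lowest, so some $F_k^{(s')}E_iu$ is nonzero. The same reasoning gives $F_kE_iu\ne0$ and $\gamma\equiv\alpha_k$. Hence $k=i$.

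However, $F_iu=0$ by minimality, because $\gamma-2\alpha_i\not\equiv0$. Since the weight of $u$ is $\equiv0$, (U1) gives $F_iE_iu=\pm E_iF_iu=0$, a contradiction. ∎

For $k\le m$ and $k\le n$ respectively, consider
$$\sum_{w\in\mathfrak S_k}(-q)^{\ell(w)}v_{w(1)}\otimes\dots\otimes v_{w(k)},\qquad \sum_{w\in\mathfrak S_k}(-q)^{-\ell(w)}v_{p+w(1)}\otimes\dots\otimes v_{p+w(k)},$$
where $p=m+n-k$. The first vector is highest and the second is lowest: under $E_i$, respectively $F_i$, the terms vanish or cancel in pairs, and higher divided powers give zero for weight reasons.

Tensor products of these vectors give a highest vector of weight $(\mu|0)$ in $V^{\otimes|\mu|}$ and a lowest vector of weight $(0|\nu_n,\dots,\nu_1)$ in $V^{\otimes|\nu|}$. Thus $L(\mu|0)$ is a composition factor of $V^{\otimes|\mu|}$, and $V^{\otimes|\nu|}$ has a composition factor $L$ of lowest weight $(0|\nu_n,\dots,\nu_1)$. (With (U3), this also settles the classical cases $mn=0$, where there is no condition.)

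Now assume $m>r$ and $j(\nu)\le\mu_m$. Then $\mu_m=0$, so $j(\nu)=0$, and (1) shows that $l$ divides every $\nu_k$. By Lemma 3, $E_m$ acts as zero on $L$. The first $m$ coordinates of each weight of $L$ therefore sum to zero, and they all vanish because $L$ is polynomial.

Reversing the last $n$ coordinates now permutes the weights of $L$ and reverses their order. Hence $L=L(0|\nu)$. The subquotient $L(\mu|0)\otimes L(0|\nu)$ of $V^{\otimes r}$ has a highest vector of weight $(\mu|\nu)$. This proves $3\Rightarrow1$ for $m>r$.

### 2.4. Sufficiency in general

Fix $n$ and $r$, and write $V_m$ for the natural $U(m|n)$-module. Let $\mathcal A_m$ be the finite set of pairs $(\mu|\nu)$ of total size $r$ satisfying condition 3. Let $\mathcal T_m$ be the set of highest weights of composition factors of $V_m^{\otimes r}$. By (U3), the highest weight of any simple polynomial module is a pair of partitions. So §2.2 gives $\mathcal T_m\subseteq\mathcal A_m$, and §2.3 gives equality for $m>r$.

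We use downward induction on $m$. Assume $\mathcal T_{m+1}=\mathcal A_{m+1}$. It suffices to prove $|\mathcal T_m|\ge|\mathcal A_m|$.

For a $U(m+1|n)$-module $N$, let $N^\flat$ be the sum of the weight spaces with first coordinate $0$. The generators of index at least $2$ make $N^\flat$ a $U(m|n)$-module. The functor $\flat$ is exact, and $(V_{m+1}^{\otimes r})^\flat=V_m^{\otimes r}$.

By Lemma 1, the rule
$$(\mu|\nu)\longmapsto(\mu_1,\dots,\mu_m,j(\nu)\,|\,J\nu)$$
is an injection $\mathcal A_m\to\mathcal A_{m+1}$. Let $N$ be the simple module whose highest weight is the right-hand side. By induction, $N$ is a composition factor of $V_{m+1}^{\otimes r}$.

By Lemmas 2 and 1(b), $(\mu,0|\nu)$ is a weight of $N$. By (U3), so is $(0,\mu|\nu)$. The lowest weight of $N$ lies below this one and has nonnegative coordinates, so it has the form $(0,\gamma)$. Thus $N^\flat$ has a lowest vector of weight $\gamma$, and $V_m^{\otimes r}$ has a composition factor of lowest weight $\gamma$.

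Distinct elements of $\mathcal A_m$ give non-isomorphic modules $N$, hence distinct $\gamma$, hence non-isomorphic composition factors. So $|\mathcal T_m|\ge|\mathcal A_m|$, which proves $3\Rightarrow1$.

Finally, $S(m|n,r)$ is the specialisation of the image of the integral form of $U$ on tensor space [EK]. It is a quotient of $U$, it acts on $V^{\otimes r}$, and its identity is the sum of the weight idempotents $1_\gamma$ with $\gamma\in\mathbb N^{m+n}$ and $|\gamma|=r$. So its simple modules include those in condition 1, and all of them are polynomial of degree $r$. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. Standard facts

Write $H=H_r$. For an interval $I\subseteq[1,r]$, let $H_I$ be the subalgebra generated by the $T_i$ with $i,i+1\in I$. We identify it with $H_{|I|}$ by shifting indices. Put
$$x_I=\sum_{w\in\mathfrak S_I}T_w,\qquad y_I=x_I^\sharp.$$
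Then $T_ix_I=x_IT_i=tx_I$ for $i,i+1\in I$. If $I'\subseteq I$, then $x_I$ is both a left and a right multiple of $x_{I'}$. For a composition $\mu$ of $r$, let $x_\mu$ be the product of the $x_I$ over consecutive intervals of lengths $\mu_1,\mu_2,\dots$.

We use three textbook facts ([DJ], [Ma]).

**(H1)** If $w$ maps $I$ onto $I'$ by a translation, then $T_wT_iT_w^{-1}=T_{w(i)}$ for $i,i+1\in I$. So $T_w$ conjugates $x_I,y_I$ to $x_{I'},y_{I'}$.

**(H2)** For standard parabolic subgroups $P,Q$, we have $H=\sum_wH_PT_wH_Q$, where $w$ runs over any set of double coset representatives. (They need not be minimal, since every $T_u$ is invertible.)

**(H3)** The $D_\lambda$, for $\lambda$ $l$-restricted, are all the simple modules. We have $x_\lambda D_\lambda\ne0$, and $x_\mu D_\lambda=0$ unless $\lambda$ dominates $\mu$. In particular, $\lambda$ is the lexicographically largest composition $\mu$ with $x_\mu D_\lambda\ne0$.

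The labelling in (H3) comes from Murphy's cellular basis [Ma, Chapters 2–3]. It agrees with the Schur functor labelling of [BK] and [DLZ], which uses the $(1^r)$-weight space of the simple $q$-Schur algebra module of highest weight $\lambda$. Indeed, $x_\mu$ acts on that space through the $\mu$-weight space, so the space is some $D_\kappa$ with $\kappa\trianglelefteq\lambda$. Since $\lambda\mapsto\kappa$ permutes a finite set, $\kappa=\lambda$.

Define $A_1=1$ and $A_{k+1}=1+A_kT_k$. Then $A_k\in H_{[1,k]}$ is the sum of the $T_w$ over the minimal representatives of $\mathfrak S_k/\mathfrak S_{k-1}$. Hence
$$x_{[1,k]}=A_kx_{[1,k-1]},\qquad A_kx_{[1,k]}=(k)_t\,x_{[1,k]}. \tag{2}$$

### 3.2. Removing a row

For a simple $H$-module $D$, let $\mathsf a(D)$ be the largest $a\le r$ with $x_{[1,a]}D\ne0$. For this $a$, put
$$XD=x_{[1,a]}D.$$
This is a module for $H_{[a+1,r]}=H_{r-a}$.

**Lemma 4.** *The module $XD$ is simple. Moreover, $\mathsf a(D_\lambda)=\lambda_1$ and $XD_\lambda\cong D_{\bar\lambda}$.*

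*Proof.* If $a=r$, every $T_i$ acts on $XD$ by $t$, so $XD=D$ is one-dimensional.

Let $a<r$, and let $W$ be a nonzero submodule of $XD$. Put $W_k=H_{[k+1,r]}W$ for $0\le k\le a$, and $W_{a+1}=0$. Thus $D=W_0\supseteq\dots\supseteq W_a=W$. We prove by downward induction that
$$A_kW_{k-1}\subseteq W_k\qquad(1\le k\le a+1).$$
For $k=a+1$, this holds because $A_{a+1}W\subseteq x_{[1,a+1]}D=0$.

Let $k\le a$. Applying (H2) to $H_{[k,r]}$ gives $W_{k-1}=W_k+H_{[k+1,r]}T_kW_k$. The element $A_k$ commutes with $H_{[k+1,r]}$ and acts on $W_k$ by the scalar $(k)_t$. Since $A_kT_k=A_{k+1}-1$, the induction hypothesis gives
$$A_kW_{k-1}\subseteq W_k+H_{[k+1,r]}(A_{k+1}-1)W_k\subseteq W_k.$$

Therefore $XD=A_a\cdots A_1W_0\subseteq W$, and $XD$ is simple. The remaining assertions follow from the lexicographic description in (H3), since $x_{(a,\kappa)}D=x_\kappa XD$ for each composition $\kappa$ of $r-a$. ∎

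Similarly, let $\mathsf c(D)$ be the largest $c$ with $y_{[1,c]}D\ne0$, and put $YD=y_{[1,c]}D$. Then
$$\mathsf c(D)=\mathsf a(D^\sharp),\qquad (YD)^\sharp=X(D^\sharp). \tag{3}$$
In particular, $YD$ is also simple.

### 3.3. The two operations commute

**Proposition 5.** *Let $D$ be a simple $H_r$-module with $r\ge1$. Put $a=\mathsf a(D)$, $b=\mathsf c(XD)$ and $e=a+b$. Then*
$$XYD\cong YXD,\qquad \mathsf c(D)=b+\chi(e),\qquad \mathsf a(YD)=a-\chi(e).$$

*Proof.* Put $c=\mathsf c(D)$ and $a'=\mathsf a(YD)$. Consider the $H_{[i+k+1,r]}$-modules
$$D(i|k)=x_{[1,i]}\,y_{[i+1,i+k]}D,$$
taken to be zero if $i+k>r$. By (H1), $D(i|k)\cong y_{[1,k]}\,x_{[k+1,k+i]}D$. Consequently:

* $D(i|k)=0$ if $i>a$ or $k>c$;
* $b$ is maximal with $D(a|b)\ne0$, and $D(a|b)=YXD$;
* $a'$ is maximal with $D(a'|c)\ne0$, and $D(a'|c)\cong XYD$.

Define $B_e=1$ and $B_k=1+B_{k+1}T_k^\sharp$ for $1\le k<e$. As in (2), we have $B_k\in H_{[k,e]}$ and
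$$y_{[k,e]}=B_ky_{[k+1,e]},\qquad B_ky_{[k,e]}=(e-k+1)_t\,y_{[k,e]}. \tag{4}$$
By (2) and (4), there are $H_{[e+1,r]}$-homomorphisms
$$B_a:D(a|b)\to D(a-1|b+1),\quad\text{with image }y_{[a,e]}\,x_{[1,a]}D, \tag{5}$$
$$A_a:D(a-1|b+1)\to D(a|b),\quad\text{with image }x_{[1,a]}\,y_{[a,e]}D. \tag{6}$$
We claim that
$$A_aB_a=(e)_t\quad\text{on }D(a|b). \tag{7}$$
If $b=0$, then $B_a=1$ and this follows from (2). If $b>0$, then $A_a$ commutes with $B_{a+1}$, so
$$A_aB_a=A_a+B_{a+1}A_a(t-1-T_a)=A_a+B_{a+1}\big((t-1)A_a+1-A_{a+1}\big).$$
On $D(a|b)$, the elements $A_a$, $B_{a+1}$ and $A_{a+1}$ act by $(a)_t$, $(b)_t$ and $0$ respectively. So $A_aB_a$ acts by $(a)_t+t^a(b)_t=(e)_t$, as claimed.

*Case 1: $D(a|c)\ne0$.* Then $b=c$ and $a'=a$, so $XYD\cong YXD$. The target of (5) is zero, so (7) gives $\chi(e)=0$. All three assertions follow.

*Case 2: $D(a|c)=0$.* Then $b<c$ and $a'<a$. Since $D$ is simple, both $x_{[1,a]}Hy_{[1,c]}D$ and $y_{[1,c]}Hx_{[1,a]}D$ are nonzero.

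A double coset $(\mathfrak S_a\times\mathfrak S_{r-a})\,w\,(\mathfrak S_c\times\mathfrak S_{r-c})$ is determined by the size $k$ of $[1,a]\cap w[1,c]$. It contains a permutation translating $[1,c]$ onto $I_k=[a-k+1,a-k+c]$. The elements $x_{[1,a]}$ and $y_{[1,c]}$ are central in the respective parabolic subalgebras, so (H1) and (H2) give
$$x_{[1,a]}Hy_{[1,c]}\subseteq\sum_kH\,x_{[1,a]}y_{I_k}H,\qquad y_{[1,c]}Hx_{[1,a]}\subseteq\sum_kH\,y_{I_k}x_{[1,a]}H.$$
The second inclusion follows from the first by the anti-automorphism fixing each $T_i$.

The terms with $k=0$ kill $D$, because $D(a|c)=0$. The terms with $k\ge2$ are zero, because they contain the factor
$$(1+T_{a-1})(1+T_{a-1}^\sharp)=(1+T_{a-1})(t-T_{a-1})=0.$$
So $k=1$ occurs, and
$$0\ne x_{[1,a]}y_{I_1}D\subseteq D(a|c-1),\qquad 0\ne y_{I_1}x_{[1,a]}D\subseteq D(a-1|c).$$
Hence $b=c-1$, $a'=a-1$ and $I_1=[a,e]$.

Thus (5) and (6) are nonzero maps between $YXD$ and a copy of $XYD$. These modules are simple by Lemma 4, so both maps are isomorphisms. Now (7) gives $\chi(e)=1$, and again all three assertions follow. ∎

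**Corollary 6.** *We have $\mathsf c(D_\lambda)=j(\lambda)$ and $YD_\lambda\cong D_{J\lambda}$. If $D_\lambda^\sharp\cong D_\mu$, then $\mu=(j(\lambda),j(J\lambda),j(J^2\lambda),\dots)$.*

*Proof.* Use induction on $|\lambda|$, the empty partition being trivial. Apply Proposition 5 to $D_\lambda$. By Lemma 4 and induction, $a=\lambda_1$ and $b=j(\bar\lambda)$. So $\chi(e)=\delta_1$ and $\mathsf c(D_\lambda)=j(\lambda)$.

Also $\mathsf a(YD_\lambda)=\lambda_1-\delta_1$ and $XYD_\lambda\cong YD_{\bar\lambda}\cong D_{J\bar\lambda}$. By Lemma 4, the label of $YD_\lambda$ is $(\lambda_1-\delta_1,J\bar\lambda)=J\lambda$.

Finally, (3) gives $\mu_1=j(\lambda)$ and $D_{\bar\mu}\cong D_{J\lambda}^\sharp$, so the formula for $\mu$ follows by induction. ∎

### 3.4. Mullineux's map

It remains to identify $\mu$ with $\mathtt M(\lambda)$. We use the convention of [BK] and [DLZ], which is the transpose of that in [Mu].

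The *rim* of $\lambda$ consists of the nodes $(i,k)$ of its diagram with $(i+1,k+1)\notin\lambda$, read from bottom left to top right. The *$l$-rim* is a union of segments of $l$ consecutive rim nodes, of which the last may be shorter. The first segment starts at the first rim node. Each later segment starts at the first rim node in the column immediately to the right of the previous segment.

Let $e(\lambda)$ be the size of the $l$-rim, and let $R\lambda$ be what remains when it is removed. The *symbol* of $\lambda$ is the sequence of pairs $(e(\kappa),\kappa_1)$, where $\kappa$ runs through the nonempty partitions among $\lambda,R\lambda,R^2\lambda,\dots$. By definition, $\mathtt M(\lambda)$ is the $l$-restricted partition whose symbol is obtained by replacing each pair $(e,a)$ with $(e,\,e-a+\chi(e))$.

**Lemma 7.** *We have $e(\lambda)=\lambda_1+j(\bar\lambda)$ and $R\lambda=J\bar\lambda$. A partition is determined by its symbol.*

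*Proof.* The $l$-rim contains the lowest node of every column. The other rim nodes are the nodes $(i-1,\lambda_i)$ with $i\ge2$ and $\lambda_i>0$. Such a node is omitted exactly when the number of nodes already taken is divisible by $l$.

We claim that $(i-1,\lambda_i)$ is taken exactly when $\delta_i=1$. The nodes already taken are the lowest nodes of the first $\lambda_i$ columns and, by downward induction on $i$, a further $\delta_{i+1}+\delta_{i+2}+\dots=j_i$ nodes. The claim now follows from (1).

So $\lambda_1+j_1$ nodes are removed in all, and row $i-1$ retains $\lambda_i-\delta_i$ nodes. This gives both formulas. By Lemma 1(b), $j(\bar\lambda)$ and $J\bar\lambda$ determine $\bar\lambda$. Hence $e(\lambda)$, $\lambda_1$ and $R\lambda$ determine $\lambda$, and the last assertion follows by induction. ∎

Let $D_\lambda^\sharp\cong D_\mu$ with $\lambda$ nonempty, and put $e=e(\lambda)$. Lemmas 4 and 7 and Corollary 6 give $YXD_\lambda\cong D_{R\lambda}$, and likewise for $\mu$. By (3) and Proposition 5,
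$$D_{R\mu}\cong YX(D_\lambda^\sharp)=(XYD_\lambda)^\sharp\cong(YXD_\lambda)^\sharp\cong D_{R\lambda}^\sharp.$$
In particular $|R\mu|=|R\lambda|$, so $e(\mu)=e$. By induction on $|\lambda|$, we have $R\mu=\mathtt M(R\lambda)$. Also
$$\mu_1=j(\lambda)=j(\bar\lambda)+\chi(e)=e-\lambda_1+\chi(e).$$
So $\mu$ has the symbol that defines $\mathtt M(\lambda)$. Together with Corollary 6, this proves Theorem B. ∎
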